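# Graphs of holomorphic motions: a uniform gap from the ball and a Gromov hyperbolic example

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussier and Seshadri proved that the graph of a holomorphic motion of the disc is never biholomorphic to a strongly pseudoconvex domain. We strengthen this to a uniform gap from the ball, in every fibre dimension, and exclude even one strongly pseudoconvex boundary point. We then answer a question of Claudon and Py by constructing a holomorphic motion of the disc, over the disc, whose graph is Gromov hyperbolic for the Kobayashi distance.

## 1. Introduction

Let $\Delta$ be the unit disc with its Poincaré distance $\rho$ of curvature $-1$. Let $d_X$ be the Kobayashi pseudodistance of $X$, normalized so that $d_\Delta=\rho$.

A *holomorphic motion* of $\Delta$ over a connected pointed complex manifold $(B,t_0)$ is a continuous map $f:B\times\Delta\to\mathbb{CP}^1$, holomorphic in the first variable and injective in the second, with $f(t_0,\cdot)=\mathrm{id}$. Its *graph* is $\{(t,f(t,z))\}$. We assume $\dim B\ge1$.

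**Known results.** Invariant metrics on such graphs were studied by Chen and Zhang [CZ]. Gaussier and Seshadri [GS] proved that a graph is never biholomorphic to a strongly pseudoconvex domain. To my knowledge this is the best previous obstruction for general graphs. For Teichmüller spaces, local boundary obstructions are proved in [GuS] and [LPW].

Strongly pseudoconvex domains are Gromov hyperbolic [BB], so one might expect that no graph over the disc is. The question whether a graph can be Gromov hyperbolic is due to Claudon and Py and is recorded in [GS]. (Products with a compact hyperbolic base are degenerate examples. The basic case is $B=\Delta$.) Mj and Sardar [MS], using work of Leininger and Schleimer [LS], obtained Gromov hyperbolic bundles of hyperbolic planes over a hyperbolic disc. That construction is real and does not provide a holomorphic family.

**New results.** Say that a connected complex $n$-manifold $X$ *has enough sections* if there is a holomorphic map $\pi:X\to B$ to a manifold with $0<\dim B<n$ such that every point of $X$ lies on a holomorphic section of $\pi$. The sections need not be disjoint or vary continuously. Every graph has enough sections.

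Call $p\in\partial\Omega$ *strongly pseudoconvex* if $\Omega=\{\varrho<0\}$ near $p$, where $\varrho$ has a second-order Taylor expansion at $p$ with nonzero linear part and with Levi form positive on the complex tangent space. No other regularity is required.

**Theorem A.** *For each $n\ge 2$ there is $r_n<\infty$ such that the following hold for every $n$-manifold $X$ with enough sections.*

1. *No injective holomorphic map $j:\mathbb B^n\to X$ has an image containing the Kobayashi ball of radius $r_n$ about $j(0)$. In particular, the squeezing function of $X$ is at most $\tanh(r_n/2)<1$.*
2. *$X$ is not biholomorphic to a bounded domain with a strongly pseudoconvex boundary point.*
3. *$X$ is not biholomorphic to a bounded domain with $C^{1,1}$ boundary.*

Our main result shows that these obstructions do not extend to Gromov hyperbolicity.

**Theorem B.** *There is a holomorphic motion of $\Delta$ over $\Delta$ whose graph is a bounded domain $D\subset\mathbb C^2$ with $(D,d_D)$ complete and Gromov hyperbolic.*

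The construction is not equivariant, so it does not decide whether a Kodaira fibration can have a hyperbolic fundamental group. We also do not address the question in [GS] about negatively curved Kähler metrics.

For Theorem B we build a holomorphic disc of Beltrami coefficients, one scale at a time. We arrange that along every geodesic of the base, large distances in the fibre grow exponentially in at least one direction. The combination theorem of [MS] then applies.

The induction on scales follows the Riemann–Hilbert method for analytic discs of Poletsky and Forstnerič–Globevnik, implemented by Schur's algorithm. Lemma 4 is modelled on an inequality of Bishop and Steger [BS]. Theorem A uses rescaling, as in [GS], and a rank argument going back to Calabi.

## 2. Proof of Theorem A

**Lemma 1.** *Let $\Psi:\mathbb B^n\to\mathbb B^n$ be holomorphic, with $\Psi(0)=0$, $\Psi\circ\Psi=\Psi$ and $0<\operatorname{rank}d\Psi_0<n$. It is impossible that for every $q\in\mathbb B^n$ there is a holomorphic $S:\mathbb B^n\to\mathbb B^n$ with*
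$$S(q)=q,\qquad \Psi\circ S=\Psi,\qquad S\circ\Psi=S.$$

*Proof.* Suppose such maps exist. The image of $\Psi$ is its fixed set, which is $V\cap\mathbb B^n$ with $V=\operatorname{im}d\Psi_0$ [Ru, §8.2]. Take a unit vector $u\in V$ and put $\varphi=\langle\Psi,u\rangle$.

If $\Psi(q)=0$, the disc $\psi(\lambda)=S(\lambda u)$ satisfies $\psi(0)=q$ and $\varphi\circ\psi=\mathrm{id}$. So $d\varphi_q$ has norm exactly one for the invariant metrics. Explicitly,
$$\sum_{i=1}^n|\partial_i\varphi(q)|^2=\Big|\sum_i q_i\partial_i\varphi(q)\Big|^2+\sum_{k\ge0}|q|^{2k}.$$

Near $0$, the set $\Psi^{-1}(0)$ is a manifold of positive dimension. Substitute a nonconstant holomorphic germ $q(\lambda)$ in it with $q(0)=0$, and compare the matrices of coefficients of $\lambda^l\bar\lambda^m$. The left matrix has rank at most $n$. The right one is a sum of positive semidefinite matrices, including those of $|q_i(\lambda)^k|^2$ for all $k$, where $q_i$ is a nonconstant coordinate. It therefore has infinite rank, a contradiction. ∎

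*Proof of (1).* Suppose that $j_\nu:\mathbb B^n\to X_\nu$ are embeddings whose images contain Kobayashi balls about $j_\nu(0)$ with radii tending to infinity. We may assume that the bases have a common dimension $m$. For $q\in\mathbb B^n$ choose a section $\sigma_\nu^q$ through $j_\nu(q)$ and put
$$S^q_\nu=j_\nu^{-1}\circ\sigma^q_\nu\circ\pi_\nu\circ j_\nu.$$
These maps fix $q$. By the distance-decreasing property they are defined on any given compact set for large $\nu$.

Pass to a subsequence with $S^0_\nu\to\Psi$, and for each $q$ to a further subsequence with $S_\nu^q\to S$. The limits are self-maps of $\mathbb B^n$. They satisfy the identities of Lemma 1, because $\pi_\nu\circ\sigma_\nu^q=\mathrm{id}$. Also $d\Psi_0$ is a projection of trace $m$. This contradicts Lemma 1.

If $r\mathbb B^n\subset X\subset\mathbb B^n$, then $r\mathbb B^n$ contains the $d_X$-ball of radius $2\operatorname{artanh}r$ about $0$. This gives the squeezing bound.

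*Proof of (2).* Suppose $X=\Omega$ is such a domain. After replacing $\varrho$ by a positive multiple of $\varrho+C\varrho^2$ and making a local quadratic holomorphic change of coordinates, we have $p=0$ and
$$\varrho=-\operatorname{Re}z_1+|z|^2+o(|z|^2).$$
Let $U=\{\operatorname{Re}z_1>|z'|^2\}\cong\mathbb B^n$ and $j_\delta(z)=(\delta z_1,\sqrt\delta z')$. Then $\delta^{-1}\varrho\circ j_\delta\to|z'|^2-\operatorname{Re}z_1$ locally uniformly as $\delta\to0$. In particular, $j_\delta$ maps any compact subset of $U$ into $\Omega$ for small $\delta$.

For $q\in U$ let $G_\delta=\sigma\circ\pi\circ j_\delta$, where $\sigma$ is a section through $j_\delta(q)$. Since $\Omega$ is bounded, these maps form a normal family. Any limit $G$ has $G(q)=0$ and $\operatorname{Re}G_1\ge|G|^2/2$ near $q$. Hence $G\equiv0$ by the minimum principle.

So on compact sets the maps $j_\delta^{-1}\circ G_\delta$ eventually take values in $\{\operatorname{Re}z_1>|z'|^2/2\}$. They fix $q$, so they have convergent subsequences. The limits take values in $\overline U$, hence in $U$ by the maximum principle. As in (1), they contradict Lemma 1.

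*Proof of (3).* The Gauss map of a $C^{1,1}$ boundary is Lipschitz. It maps the set of points having a supporting hyperplane onto the sphere. By the area formula, at one of these points it is differentiable with invertible differential. There the boundary has a second-order expansion whose second fundamental form is semidefinite and nondegenerate. This point is strongly convex, so (2) applies. ∎

## 3. Quasiconformal maps and weights

Let $\mathbb H$ be the upper half-plane and $\mathcal M$ the open unit ball of $L^\infty(\mathbb H)$. Put $\rho(\mu,\nu)=\operatorname{ess\,sup}_z\rho(\mu(z),\nu(z))$. Let $g^\mu:\mathbb H\to\mathbb H$ be the quasiconformal map with Beltrami coefficient $\mu$ fixing $0,1,\infty$. Then $g^\nu\circ(g^\mu)^{-1}$ is $e^{\rho(\mu,\nu)}$-quasiconformal.

Intervals are compact and nondegenerate. We write $|I|_\mu$ for the length of $g^\mu(I)$. We use the following standard facts [AIM, Le].

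* **(Q1)** If $\rho(\mu,\nu)\le\log K$ and $J\subset I$, then $|J|_\nu/|I|_\nu\le C_K(|J|_\mu/|I|_\mu)^{1/K}$.
* **(Q2)** Normalized $K$-quasiconformal maps form a compact family. For $\|\mu\|$ bounded away from $1$, $g^\mu$ is continuous under almost everywhere convergence of $\mu$.
* **(Q3)** A $K$-quasiconformal self-map of $\mathbb H$ fixing $\infty$ is a hyperbolic quasi-isometry. It sends the top of the semicircle over an interval to within bounded distance of the top of the semicircle over the image interval. The constants depend only on $K$.

A *weight* is a positive function $w$ on intervals. We call it

* *$A$-packing* if $\sum w(J_i)\le Aw(I)$ for all finite families of intervals $J_i\subset I$ with disjoint interiors;
* *$A$-regular* if $A^{-1}\le w(J)/w(I)\le A$ whenever $J\subset I$ and $|J|\ge|I|/2$;
* *$A$-good* if it is both.

Multiplying by a positive power of any length $|\cdot|_\mu$ preserves the packing property. For a dyadic interval $I$, let $\mathcal D_T(I)$ be the set of its dyadic subintervals of length $2^{-T}|I|$.

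**Lemma 2.** *Let $w$ be $A$-regular. Suppose that $\sum_{J\in\mathcal D_T(I)}w(J)\le w(I)/2$ for every dyadic $I$ with $|I|\in2^{T\mathbb Z}$. Then $w$ is $C(A,T)$-packing.*

*Proof.* Call these dyadic intervals special. The sum of $w$ over all special subintervals of a special interval $I'$ is at most $2w(I')$. Each $J_i$ contains a special interval of length at least $2^{-T-1}|J_i|$, and these are distinct. Also $I$ is covered by at most two special intervals of length between $|I|$ and $2^T|I|$. Regularity compares the corresponding values of $w$. ∎

Fix
$$a=3/4,\qquad \kappa=1/11,$$
so that $\rho(0,\kappa)=\log(6/5)$. For $\|\nu\|\le\kappa$ put
$$F_\nu(I)=(|I|_\nu/|I|)^a.$$
For a dyadic $J$ with parent $\hat J$, put $q_\nu(J)=|J|_\nu/|\hat J|_\nu$. By (Q1), $2^{-\omega}\le q_\nu(J)\le1$ for an absolute constant $\omega$. Let
$$B_r(J)=\{x+iy:\operatorname{dist}(x,J)\le2^r|J|,\ 2^{-r}|J|\le y\le2^r|J|\}.$$

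**Lemma 3 (locality).** *For each $\varepsilon>0$ there is an integer $r$ such that $q_\nu(J)\le2^\varepsilon q_{\nu'}(J)$ whenever $\|\nu\|,\|\nu'\|\le\kappa$ and $\nu=\nu'$ on $B_r(J)$.*

*Proof.* By affine invariance take $\hat J=[0,1]$. Given counterexamples with $r\to\infty$, pass to limits $g,g'$ of the normalized maps. Then $g\circ g'^{-1}$ is conformal on $\mathbb H$ and fixes $0,1,\infty$. So $g=g'$, a contradiction. ∎

**Lemma 4.** *There are $\gamma>0$, $C$, and a $1$-periodic coefficient $\beta$ with $\|\beta\|\le\kappa$, such that, with $\beta_\tau(z)=\beta(z+\tau)$,*
$$\int_0^1F_{\zeta\beta_\tau}(J)\,d\tau\le C2^{-4\gamma T}\qquad(|\zeta|=1,\ |J|=2^{-T},\ T\in\mathbb N).$$
*Moreover $|I|_{\zeta\beta_\tau}=1$ whenever $|I|=1$.*

*Proof.* Let $\mathcal K$ be the family of coefficients
$$c\,(\operatorname{Im}z)^2\,\overline{\phi(z)},\qquad \phi(z)=\sum_{j\in\mathbb Z}c_j4^je^{2\pi i2^jz},$$
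where $|c_j|\le1$ for all $j$ and $|c_j|=1$ for $j\ge0$. The fixed constant $c>0$ is small enough that all norms are at most $\kappa$. This family is compact for locally uniform convergence. It is preserved by real translations, by $\nu(z)\mapsto\nu(z/2)$, and by multiplication by unimodular constants.

For no $\nu\in\mathcal K$ is $g^\nu$ the identity on $\mathbb R$. Otherwise the solution with coefficient $\nu$ on $\mathbb H$ and $0$ on the lower half-plane would be Möbius on the lower half-plane. By the Ahlfors–Weill theorem [Le], its Schwarzian there is a nonzero multiple of $\overline{\phi(\bar z)}$. But $\phi\not\equiv0$, by uniqueness of the coefficients of an absolutely convergent exponential series.

Put
$$H_T(\nu)=\sum_{J\in\mathcal D_T([0,1])}|J|^{1-a}|J|_\nu^a.$$
By Hölder's inequality $H_T\le1$, with equality only if $g^\nu$ fixes every point of $2^{-T}\mathbb Z\cap[0,1]$.

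Suppose that $\max_{\mathcal K}H_{2m}=1$ for every $m\ge1$. Magnifying by $2^m$ about $1/2$ gives members of $\mathcal K$ whose maps fix every point of $2^{-m}\mathbb Z\cap[-2^{m-1},2^{m-1}]$. A limit has identity boundary values, which is impossible. Hence $\max_{\mathcal K}H_T<1$ for some $T$. The invariance of $\mathcal K$ makes these maxima submultiplicative in $T$. Thus $\max_{\mathcal K}H_T\le C2^{-4\gamma T}$ for some $\gamma>0$.

Let $\beta$ correspond to $c_j=1$ for $j\ge0$ and $c_j=0$ for $j<0$. A $1$-periodic coefficient $\nu$ has $g^\nu(x+1)=g^\nu(x)+1$. Hence unit intervals keep their length, and $|J|_{\zeta\beta_\tau}=|J+\tau|_{\zeta\beta}$. The integral in the statement is therefore independent of the position of $J$, and equals $\int_0^1H_T(\zeta\beta_\tau)\,d\tau$. ∎

## 4. Two deformation lemmas

The essential point of the next lemma is that the exponent $\gamma$ does not depend on $A$ or $m$.

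**Lemma 5 (gain).** *For all $A,m$ there is $A'$ with the following property. Given $A$-good weights $w_1,\dots,w_m$ and unimodular numbers $\zeta_1,\dots,\zeta_m$, there is $\nu$ with $\|\nu\|\le\kappa$ such that all the weights*
$$W_i=w_i\,F_{\zeta_i\nu}\,|\cdot|^{-\gamma}$$
*are $A'$-good.*

*Proof.* Regularity follows from (Q1). Let $T$ be large. We define $\nu$ separately on each strip
$$\Sigma_n=\{2^{-(n+1)T}<\operatorname{Im}z\le2^{-nT}\},\qquad n\in\mathbb Z.$$
We do so in such a way that the hypothesis of Lemma 2 holds for dyadic intervals of length $2^{-nT}$, whatever $\nu$ is on the other strips. By dilation it suffices to treat $n=0$. In this proof $C$ denotes absolute constants.

Let $I_l=[l,l+1]$. For $J\in\mathcal D_T(I_l)$ put $v(J)=\sum_iw_i(J)/w_i(I_l)$. The sum of $v$ over $\mathcal D_T(I_l)$ is at most $mA$.

*Choice of cuts.* We choose a cut point $x_l\in2^{-T}\mathbb Z\cap[l+\frac14,l+\frac34]$. For $J\in\mathcal D_T(I_l)$ let $\delta(J)$ be the distance from the midpoint of $J$ to $x_l$. The average of $\delta(J)^{-1/2}$ over the possible $x_l$ is at most $C$. So we can choose $x_l$ with
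$$\sum_{J\in\mathcal D_T(I_l)}v(J)\delta(J)^{-1/2}\le CmA.$$
The midpoint of $J$ is at distance at least $\delta(J)/4$ from every cut point.

*Choice of translations.* By Lemma 4 and averaging, there is $\tau_l$ with
$$\sum_{J\subset[x_l,x_{l+1}]}v(J)\delta(J)^{-1/2}\sum_iF_{\zeta_i\beta_{\tau_l}}(J)\le Cm^2A2^{-4\gamma T},\tag{1}$$
where $J$ runs over dyadic intervals of length $2^{-T}$. Set $\nu=\beta_{\tau_l}$ on the cell $\Sigma_0\cap\{x_l<\operatorname{Re}z<x_{l+1}\}$.

*Comparison.* Let $J\in\mathcal D_T(I_l)$, and let $\beta'$ be the translate used in the cell above $J$. Let $J_j$ be the ancestor of $J$ of length $2^{-j}$. Let $h$ be the largest integer at most $T$ with $2^{-h}\ge\delta(J)$. Since $\frac65-\frac56<\frac12$, (Q1) gives, for $|\zeta|=1$,
$$\frac{|J_h|_{\zeta\nu}}{|I_l|_{\zeta\nu}}\le C2^{h/2}|J_h|_{\zeta\beta'}\le C\delta(J)^{-1/2}|J_h|_{\zeta\beta'}.$$

Take $r$ from Lemma 3 with $\varepsilon=\gamma$. For $h+r+4\le j\le T-r-1$, the box $B_r(J_j)$ lies in the cell, so $q_{\zeta\nu}(J_j)\le2^\gamma q_{\zeta\beta'}(J_j)$. For the at most $2r+4$ other indices $h<j\le T$, the ratio is at most $2^\omega$. Multiplying these estimates and using $a\le1$, we get
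$$\frac{F_{\zeta\nu}(J)}{F_{\zeta\nu}(I_l)}\le C\delta(J)^{-1/2}2^{\gamma T}F_{\zeta\beta'}(J).$$

Only two cells lie above $I_l$. Hence (1) gives
$$\sum_{J\in\mathcal D_T(I_l)}\frac{W_i(J)}{W_i(I_l)}\le Cm^2A2^{-2\gamma T}.$$
This is at most $1/2$ for $T=T(A,m)$ large, and Lemma 2 applies. ∎

**Lemma 6 (interpolation).** *For each $\varepsilon>0$ there is $Q=Q(\varepsilon)$ with the following property. For each $A$ there is $A'$ such that any $\nu^0,\nu^1$ of norm at most $\kappa$ are joined by a $Q$-Lipschitz path $(\nu^s)_{0\le s\le1}$ in $L^\infty$, of norm at most $\kappa$, satisfying the following. For every weight $w$ and every $|\zeta|=1$, if $wF_{\zeta\nu^0}$ and $wF_{\zeta\nu^1}$ are $A$-good, then $wF_{\zeta\nu^s}|\cdot|^\varepsilon$ is $A'$-good for all $s$.*

*Proof.* Fix an integer $Q\ge3\omega/\varepsilon$, and let $[n]\in\{0,\dots,Q-1\}$ be the residue of $n$. With $T$ to be chosen, define on $\Sigma_n$
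$$\nu^s=(1-\chi_n)\nu^0+\chi_n\nu^1,\qquad \chi_n=\min\{1,\max\{0,Qs-[n]\}\}.$$
This path is $Q$-Lipschitz. For each $s$, at most one residue class has $0<\chi_n<1$.

Let $W=wF_{\zeta\nu^s}$, which is $CA$-regular, and let $I$ be dyadic of length $2^{-nT}$. Comparison with $wF_{\zeta\nu^0}$ always gives
$$\sum_{J\in\mathcal D_T(I)}W(J)/W(I)\le A2^{\omega T}.$$
If $\chi_n\in\{0,1\}$, compare instead with the corresponding endpoint. Lemma 3 applies in all but $C(\varepsilon)$ of the $T$ generations, and bounds the sum by $C(\varepsilon)A2^{\varepsilon T/3}$.

Multiplying over $Q$ consecutive strips gives
$$\sum_{J\in\mathcal D_{QT}(I)}\frac{W(J)|J|^\varepsilon}{W(I)|I|^\varepsilon}\le(C(\varepsilon)A)^Q\,2^{-\varepsilon QT/3}.$$
Choose $T=T(A,\varepsilon)$ making this at most $1/2$, and apply Lemma 2. ∎

**Change of frame.** A *frame* is a measurable field $M=(M_z)_{z\in\mathbb H}$ of automorphisms of $\Delta$ with $M0\in\mathcal M$. It acts pointwise on coefficients. The composition formula for Beltrami coefficients gives $g^{Mb}=g^{Ub}\circ g^{M0}$. Here $U$ is multiplication by a unimodular function followed by composition with $(g^{M0})^{-1}$, so it is a surjective complex-linear isometry of $L^\infty$.

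Consequently Lemmas 5 and 6 hold in every frame, with the same constants. One replaces $|\cdot|$ by $|\cdot|_{M0}$, also in the definition of regularity, and $F_b$ by $(|\cdot|_{Mb}/|\cdot|_{M0})^a$.

## 5. A holomorphic disc of Beltrami coefficients

We fix constants in the following order:
$$\theta=\gamma/2,\qquad\varepsilon=\gamma/6,\qquad Q=Q(\varepsilon),\qquad\text{an integer }R\ge15/\theta.$$
Finally, $N\ge10$ is an integer that is large in terms of these. Put $n_k=N^{2k}$. For $\xi\in\mathbb R/\mathbb Z$ put $e(\xi)=e^{2\pi i\xi}$, and let $|\xi-\eta|$ denote distance in $\mathbb R/\mathbb Z$.

### 5.1. The recursion

For $k\ge0$ we will choose maps $b_k:\mathbb R/\mathbb Z\to L^\infty(\mathbb H)$ with
$$\|b_k(\xi)\|\le\kappa,\qquad\operatorname{Lip}b_k\le QN^{2k+1}.\tag{2}$$
Convolution with a Jackson kernel, which is positive and of mass one, gives a trigonometric polynomial $\tilde b_k$ of degree at most $n_{k+1}$ with
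$$\|\tilde b_k\|\le\kappa,\qquad\|\tilde b_k-b_k\|\le CQ/N.\tag{3}$$

Define $L^\infty$-valued polynomials $P_k,P_k^*$ by
$$P_k(e(\xi))=e(2n_{k+1}\xi)\,\tilde b_k(\xi),\qquad P_k^*(t)=t^{3n_{k+1}}\overline{P_k(1/\bar t)}.$$
Both have norm at most $\kappa$ on $\overline\Delta$, and $P_k$ is divisible by $t^{n_{k+1}}$. Put
$$\Theta_k(t)=\begin{pmatrix}t^{3n_{k+1}}&P_k(t)\\P_k^*(t)&1\end{pmatrix},\qquad M_k=\Theta_0\cdots\Theta_{k-1},\qquad M_0=\mathrm{Id}.$$
These matrices act as fractional linear maps, pointwise in $z\in\mathbb H$. For $|t|=1$ they are automorphisms of $\Delta$. By the maximum principle they map $\Delta$ into itself for $|t|\le1$.

Set $\mu_k^\xi=M_k(e(\xi))0$. It depends only on $b_0,\dots,b_{k-1}$, and
$$\mu_{k+1}^\xi=M_k(e(\xi))P_k(e(\xi)),\qquad\rho(\mu^\xi_{k+1},\mu^\xi_k)\le\log\tfrac65.\tag{4}$$

We have $\|\Theta_j\|\le2$ on $\overline\Delta$ and $\|\Theta_j^{-1}\|\le2$ on $\partial\Delta$. Bernstein's inequality gives $\|\Theta_j'\|\le6n_{j+1}$ on $\overline\Delta$. For $|t_0|=1$ and $|t|\le1$, the identity
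$$M_k(t)-M_k(t_0)=\sum_{j<k}M_j(t_0)\big(\Theta_j(t)-\Theta_j(t_0)\big)\Theta_{j+1}(t)\cdots\Theta_{k-1}(t)$$
therefore yields
$$\|M_k(t_0)^{-1}M_k(t)-\mathrm{Id}\|\le C\sum_{j<k}4^{k-j}n_{j+1}|t-t_0|\le Cn_k|t-t_0|,\tag{5}$$
with $C$ absolute. Subdividing arcs of the circle, we obtain
$$\rho\big(M_k(e(\xi))b,\,M_k(e(\eta))b\big)\le Cn_k|\xi-\eta|\qquad(\|b\|\le\kappa).\tag{6}$$

For $l>k$ we have $M_l(t)0=M_k(t)u(t)$, where $u=\Theta_k\cdots\Theta_{l-1}0$. By Schwarz's lemma, $\|u(t)\|\le|t|^{n_{k+1}}$, and hence $\|M_l(t)0-M_k(t)0\|\le2|t|^{n_{k+1}}$. So
$$\mu(t)=\lim_kM_k(t)0$$
defines a holomorphic map $\mu:\Delta\to\mathcal M$ with $\|\mu(t)\|\le|t|$.

At the point $t_k^\xi=(1-N^{-2k-1})e(\xi)$ we have $\|u\|\le e^{-N}$, and the right side of (5), with $t_0=e(\xi)$, is $C/N$. Thus, for $N$ large,
$$\rho\big(\mu(t_k^\xi),\mu_k^\xi\big)\le1.\tag{7}$$

### 5.2. Choice of the maps $b_k$

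Let $p$ be a positive multiple of $R$. Call $(\xi,\eta)$ a *$p$-pair* if
$$1/n_p\le|\xi-\eta|\le1/n_{p-R}.$$
Every pair of distinct points is a $p$-pair for some $p$. Write $\ell_k^\xi=|\cdot|_{\mu_k^\xi}$. For $J\subset I$ put
$$L_k^\xi=\log\big(\ell_k^\xi(I)/\ell_k^\xi(J)\big)\ge0.$$

**Proposition 7.** *The maps $b_k$ can be chosen so that, for some constant $C$, all $J\subset I$ and all positive multiples $p$ of $R$,*
$$L^\xi_{p-R}+L^\xi_{p+R}\ge5L_p^\xi-C\quad\text{for every }\xi,\tag{8}$$
$$L^\xi_{p+R}+L^\eta_{p+R}\ge5(L_p^\xi+L_p^\eta)-C\quad\text{for every }p\text{-pair }(\xi,\eta).\tag{9}$$

*Proof.* For $p\in\{0,R,2R,\dots\}$ and $p\le k\le p+R$, put
$$G_k^\xi=(\ell_k^\xi/\ell_p^\xi)^a\prod_{j=p}^{k-1}(\ell_j^\xi)^{-\theta}.$$
We arrange that the following weights are $A_{k-p}$-packing, with $A_0,\dots,A_R$ independent of $p$:

* **(I)** $\ell_i^\xi\,G_k^\xi$, for all $\xi$ and $\max(0,p-R)\le i\le p$;
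* **(II)** $(\ell_p^\xi\ell_p^\eta)^{1/2}G_k^\xi G_k^\eta$, for all $p$-pairs $(\xi,\eta)$, if $p>0$.

For $k=p$ this holds with $A_0=1$, whatever the earlier choices were, by additivity of length and the Cauchy–Schwarz inequality. Assume it holds for some $k<p+R$. We construct $b=b_k$. Below, "uniformly" means with a bound independent of $p$ and of the points of the circle. Such bounds may depend on $N$, $R$ and $A_{k-p}$.

*Step 1: small errors.* Each weight below is a product of at most $C(R)$ lengths $|\cdot|_\sigma$ raised to bounded powers. By (4), and by (6) at level $p-R$ in the case of pairs, all coefficients $\sigma$ in one weight are within distance $C(R)$ of each other. These bounds do not depend on $N$. So (Q1) has two consequences.

First, these weights are uniformly regular in each frame that we use.

Second, suppose $w'$ is obtained from such a weight $w$ by moving each coefficient a distance $O(Q/N)$. Let $\ell$ be any of the lengths involved. Then for $J\subset I$,
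$$\log\frac{w'(J)}{w'(I)}\le\log\frac{w(J)}{w(I)}+\frac{C(R)Q}{N}\log\frac{\ell(I)}{\ell(J)}+C(R).$$
We take $N$ so large that $C(R)Q/N\le\varepsilon$. Then
$$w\text{ uniformly packing}\ \Longrightarrow\ w'\ell^{\varepsilon}\text{ uniformly packing}.\tag{10}$$

*Step 2: the grid.* Divide the circle into closed arcs of length $N^{-2k-1}$. By (6), the coefficients $\mu_j^\xi$ with $j\le k$ vary by $O(1/N)$ on each arc. So do the coefficients $M_k(e(\xi))b'$ for fixed $\|b'\|\le\kappa$.

Call two arcs $E,E'$ *linked* if $E\times E'$ contains a $p$-pair. Linked arcs are disjoint, and each arc is linked to at most $C(N,R)$ others. For each arc $E$ and each $i$, choose one representative weight $W$ of type (I) with $\xi\in E$. For each linked pair, choose one representative $W$ of type (II) with $(\xi,\eta)\in E\times E'$.

We write the formulas for type (II). The representatives of type (I) are treated at the same time, by omitting all factors belonging to $E'$. Let $Z$ be the set of $N$th roots of unity. For a grid vertex $x$ put
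$$\ell_x=\ell_k^x,\qquad F_x(b')=\big(|\cdot|_{M_k(e(x))b'}/\ell_x\big)^a.$$

*Step 3: vertices.* We choose the values $b(x)$ so that the weights
$$W\cdot F_x(\zeta b(x))\,\ell_x^{-\gamma}\cdot F_y(\zeta'b(y))\,\ell_y^{-\gamma}\tag{11}$$
are uniformly packing, for all endpoints $x$ of $E$ and $y$ of $E'$ and all $\zeta,\zeta'\in Z$.

Colour the vertices with $C(N,R)$ colours so that such $x$ and $y$ always have different colours. Treat the colours in turn. At a vertex $x$, apply Lemma 5 in the frame $M_k(e(x))$, pairing each $\zeta\in Z$ with each of the following weights:

* the representatives $W$ involving an arc with endpoint $x$;
* the weights $WF_y(\zeta'b(y))\ell_y^{-\gamma}$ as in (11), for those $y$ already treated.

The latter were made uniformly packing when $y$ was treated. The list has uniformly bounded length, and there are boundedly many colours. This gives (11).

Let $\ell_E,F_E$ denote $\ell_x,F_x$ at the left endpoint of $E$. By (10), the weights
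$$W\cdot F_E(\zeta b(x))\,\ell_E^{-\gamma+\varepsilon}\cdot F_{E'}(\zeta'b(y))\,\ell_{E'}^{-\gamma+\varepsilon}\tag{12}$$
are uniformly packing for the same $x,y,\zeta,\zeta'$.

*Step 4: arcs.* Colour the arcs with $C(N,R)$ colours so that linked arcs have different colours. Treat the colours in turn. Extend $b$ over each arc by Lemma 6, in the frame at its left endpoint, with $A$ a bound for all constants obtained from the earlier stages. The path in that lemma works for all $w$ and $\zeta$ simultaneously.

Suppose $E$ is treated before a linked arc $E'$. Then (12) supplies the hypothesis on $E$, for either endpoint $y$ of $E'$. The conclusion, for each $\xi\in E$ and both endpoints $y$, supplies the hypothesis on $E'$. So the weights
$$W\cdot F_E(\zeta b(\xi))\,\ell_E^{-\gamma+2\varepsilon}\cdot F_{E'}(\zeta'b(\eta))\,\ell_{E'}^{-\gamma+2\varepsilon}\tag{13}$$
are uniformly packing for all $\xi\in E$, $\eta\in E'$ and $\zeta,\zeta'\in Z$. The map $b_k=b$ satisfies (2).

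*Step 5: closing the induction.* Let $\xi\in E$ and let $x$ be the left endpoint of $E$. By (3), (4) and (6), $\mu_{k+1}^\xi$ is within $O(Q/N)$ of $M_k(e(x))(\zeta b(\xi))$ for some $\zeta\in Z$. The same holds for $\eta\in E'$.

Apply (10) to (13), replacing each coefficient by the actual coefficient at $\xi$ or $\eta$. Since $-\gamma+3\varepsilon=-\theta$ and
$$G_{k+1}^\xi=G_k^\xi\,(\ell_{k+1}^\xi/\ell_k^\xi)^a(\ell_k^\xi)^{-\theta},$$
the weights (I) and (II) at level $k+1$ are uniformly packing. This completes the construction.

*Step 6: the inequalities.* Apply the packing property to a single interval $J\subset I$. Type (I) gives, with $\xi$ omitted,
$$aL_k\ge aL_p-L_i+\theta\sum_{j=p}^{k-1}L_j-C.\tag{14}$$
Let $p\ge R$ and $m=\min_{p-R\le i\le p}L_i$. Inequality (14) for the preceding block, with $i=p-R$ and $k=p$, gives
$$\theta Rm\le L_{p-R}+L_p+C.$$
In the present block, (14) gives $L_k\ge L_p-m/a-C$. Substituting this into (14) for $k=p+R$, we get
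$$L_{p+R}\ge\theta RL_p-2\theta Rm-C\ge(\theta R-2)L_p-2L_{p-R}-C.$$
Since $\theta R\ge15$, this proves (8).

For a $p$-pair put $S_k=L_k^\xi+L_k^\eta$. Type (II) gives
$$\tfrac34S_k\ge\tfrac14S_p+\theta\sum_{j=p}^{k-1}S_j-C.$$
Thus $S_k\ge S_p/3-C$ throughout the block. Substituting again gives $S_{p+R}\ge\theta RS_p/3-C$, which proves (9). ∎

### 5.3. Expansion along geodesics

For $\sigma\in\mathcal M$ let $h_\sigma(z,z')$ be the hyperbolic distance between $g^\sigma(z)$ and $g^\sigma(z')$. Write $h_t=h_{\mu(t)}$. By the Schwarz–Pick lemma, $\rho(\mu(s),\mu(t))\le\rho(s,t)$. By (Q3),
$$h_\sigma\le C(r)(h_{\sigma'}+1)\quad\text{if }\rho(\sigma,\sigma')\le r.\tag{15}$$

**Proposition 8.** *For every $\Lambda$ there are $n\in\mathbb N$ and $H$ such that, for every unit-speed geodesic $\alpha:\mathbb R\to\Delta$ and all $z,z'$ with $h_{\alpha(0)}(z,z')\ge H$,*
$$\max_\pm h_{\alpha(\pm n)}(z,z')\ge\Lambda\,h_{\alpha(0)}(z,z').$$

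*Proof.* Let $\alpha$ run from $e(\eta)$ to $e(\xi)$, and choose $p$ so that $(\xi,\eta)$ is a $p$-pair. Put
$$\sigma_j=\mu^\xi_{p+jR},\qquad\sigma_{-1-j}=\mu^\eta_{p+jR}\qquad(j\ge0).$$
The two halves of $\alpha$ stay uniformly close to the outward radial rays starting at $t_p^\xi$ and $t_p^\eta$. Also $\rho(0,t_k^\xi)=(2k+1)\log N+O(1)$. Put $\lambda=2R\log N$. By (7) there is $s_0$ with
$$\rho\big(\mu(\alpha(s_0+j\lambda)),\sigma_j\big)\le C\qquad(j\in\mathbb Z),\tag{16}$$
where $C$ is independent of $\alpha$. Choose $j_0$ with $|s_0+j_0\lambda|\le\lambda$. Fix a large integer $m$ and put $u_j=h_{\sigma_j}(z,z')$. We consider only indices in the window $|j-j_0|\le m+3$.

Let $J,J'$ be the intervals such that $g^{\sigma_{j_0}}(z)$ and $g^{\sigma_{j_0}}(z')$ are the tops of the semicircles over $g^{\sigma_{j_0}}(J)$ and $g^{\sigma_{j_0}}(J')$. Let $I$ be the convex hull of $J\cup J'$. By (Q3) and the distance formula in $\mathbb H$,
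$$u_j=\log\frac{|I|_{\sigma_j}}{|J|_{\sigma_j}}+\log\frac{|I|_{\sigma_j}}{|J'|_{\sigma_j}}+O_m(1).$$

If $H$ is large in terms of $m$, then by (15) all $u_j$ in the window are large enough to absorb the additive constants. So (8), (9) and (15) give the following, whenever the indices lie in the window:

1. $u_{j-1}+u_{j+1}\ge4u_j$ for $j\ne0,-1$;
2. $u_{-2}+u_1\ge4(u_{-1}+u_0)$;
3. $K^{-1}\le u_0/u_{-1}\le K$, with $K$ independent of $m$.

We claim that
$$\max_\pm u_{j_0\pm m}\ge2^{m-1}u_{j_0}/K.\tag{17}$$
By item 1, at any index other than $0,-1$ the sequence at least doubles in one direction. It keeps doubling in that direction until it reaches $0$ or $-1$. This proves (17) if both of these indices are farther than $m$ from $j_0$.

Otherwise item 2 is available, and by the symmetry $j\leftrightarrow-1-j$ we may assume $u_1\ge2u_0$. The sequence then doubles at every step to the right of $0$. With item 3, this proves (17) for $j_0\ge-1$. If $j_0\le-2$, either the sequence doubles at every step to the left of $j_0$, or it doubles to the right as far as $-1$. In the second case it loses at most a factor $K$ in passing to $0$ and then doubles again. This proves (17).

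Take $n=\lceil m\lambda\rceil$. By (15) and (16), $h_{\alpha(0)}$ and $h_{\alpha(\pm n)}$ are comparable to $u_{j_0}$ and $u_{j_0\pm m}$ respectively, with constants independent of $m$. Choosing $m$ large and then $H$ large finishes the proof. ∎

## 6. Proof of Theorem B

**The motion.** Let $f_t:\mathbb C\to\mathbb C$ be the quasiconformal map fixing $0,1$, with coefficient $\mu(t)$ on $\mathbb H$ and $0$ on the lower half-plane. By the Ahlfors–Bers theorem, $f_t(z)$ is jointly continuous and holomorphic in $t$. Also $f_0=\mathrm{id}$. Put
$$[t,z]=(t,f_t(z)),\qquad D=\{[t,z]:t\in\Delta,\ z\in\mathbb H\}.$$
The map
$$(t,w)\mapsto\Big(t,\ 1-\frac{2if_t'(-i)}{w-f_t(-i)}\Big)$$
is the Cayley transform at $t=0$. It therefore takes $D$ biholomorphically onto the graph of a holomorphic motion of $\Delta$. This graph is bounded, by Koebe's one-quarter theorem. So it suffices to study $(D,d_D)$.

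**The Kobayashi distance.** The projection $D\to\Delta$ is $1$-Lipschitz, and each leaf $t\mapsto[t,z]$ is an isometric section. We claim that, for an absolute constant $c>0$,
$$c\min\{1,h_t(z,z')\}\le d_D([t,z],[t,z'])\le h_t(z,z').\tag{18}$$
The upper bound holds because $h_t$ is the Poincaré distance of the fibre.

For the lower bound let $w=f_t(z)$, $w'=f_t(z')$ and $\delta=\operatorname{dist}(w,f_t(\mathbb R))$. Choose $x,y\in\mathbb R$ with $|w-f_t(x)|=\delta$ and $|f_t(y)-f_t(x)|=2\delta$. The holomorphic function
$$(s,v)\mapsto\frac{v-f_s(x)}{f_s(y)-f_s(x)}$$
maps $D$ into $\mathbb C\setminus\{0,1\}$ and has modulus $1/2$ at $(t,w)$. Hence $d_D([t,z],[t,z'])\ge c'\min\{1,|w-w'|/\delta\}$. Since $h_t(z,z')\le C|w-w'|/\delta$ when $|w-w'|\le\delta/2$, (18) follows.

Next we show that
$$d_D([t,z],[s,z'])\le r\ \Longrightarrow\ \rho(t,s)\le r\ \text{ and }\ h_t(z,z')\le C(r).\tag{19}$$
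Since $d_D$ is a length metric, the two points are joined by a chain $[t_i,z_i]$ of at most $C(r)$ steps, each shorter than $c/2$. Moving along a leaf gives $d_D([t_i,z_i],[t_i,z_{i+1}])<c$. So $h_{t_i}(z_i,z_{i+1})<1$ by (18). Now (15) and the triangle inequality give (19).

By (19), closed balls in $D$ are compact. Hence $D$ is complete and geodesic.

**The combination theorem.** We use [MS, Theorem 4.3] in the following form. Let $Y\to B$ be a surjective $1$-Lipschitz map of geodesic spaces, with $B$ Gromov hyperbolic. Then $Y$ is Gromov hyperbolic provided that the following hold.

* **(a)** The fibres, with their induced path metrics, are geodesic and uniformly properly embedded. Every base geodesic of length at most one has a lift of uniformly bounded length through any point above it.
* **(b)** The fibres are uniformly hyperbolic, and the barycentres of ideal triangles are uniformly coarsely dense in them.
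* **(c)** (Flaring.) For each $k\ge1$ there are $n,H\in\mathbb N$ and $\lambda>1$ with the following property. If two $k$-quasi-isometric lifts of a geodesic $\alpha:[-n,n]\to B$ have fibre distance $d\ge H$ at $0$, then their fibre distance at $n$ or at $-n$ is at least $\lambda d$.

By (18), the induced path metric $\hat h_t$ on a fibre of $D$ satisfies $ch_t\le\hat h_t\le h_t$. So the fibres are proper length spaces, uniformly bi-Lipschitz to the hyperbolic plane. This gives (b). Together with (19) and the isometric leaves, it also gives (a).

For (c), take $n$ from Proposition 8 with $\Lambda=3/c$. Consider two $k$-quasi-isometric lifts of $\alpha$, passing through $[\alpha(0),z]$ and $[\alpha(0),z']$. By (19), their endpoints are within fibre distance $C(k,n)$ of $[\alpha(\pm n),z]$ and $[\alpha(\pm n),z']$ respectively. If their fibre distance $d=\hat h_{\alpha(0)}(z,z')$ is large enough, then at one end their fibre distance is at least
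$$c\Lambda\,h_{\alpha(0)}(z,z')-2C(k,n)\ge3d-2C(k,n)\ge2d.$$
So (c) holds, and $(D,d_D)$ is Gromov hyperbolic. ∎

## References

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton, 2009.

[BB] Z. Balogh, M. Bonk, Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains, *Comment. Math. Helv.* 75 (2000).

[BS] C. Bishop, T. Steger, Representation theoretic rigidity in PSL(2,R), *Acta Math.* 170 (1993).

[CZ] B.-Y. Chen, J. Zhang, Holomorphic motion and invariant metrics, *RIMS Kôkyûroku* 1487.

[GS] H. Gaussier, H. Seshadri, Holomorphic motions and complex geometry, arXiv:1612.05765.

[GuS] S. Gupta, H. Seshadri, On domains biholomorphic to Teichmüller spaces, arXiv:1701.06860.

[Le] O. Lehto, *Univalent Functions and Teichmüller Spaces*, Springer, 1987.

[LPW] J. Liu, X. Pu, L. Wang, Local convexity obstructions for bounded realizations of Teichmüller space, arXiv:2611.04653.

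[LS] C. Leininger, S. Schleimer, Hyperbolic spaces in Teichmüller spaces, *J. Eur. Math. Soc.* 16 (2014).

[MS] M. Mj, P. Sardar, A combination theorem for metric bundles, *Geom. Funct. Anal.* 22 (2012); arXiv:0912.2715.

[Ru] W. Rudin, *Function Theory in the Unit Ball of* $\mathbb C^n$, Springer, 1980.
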